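\documentclass[11pt,preprint,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ra}{\rightarrow}
\newcommand{\iab}{\mathrm{ab}^{-1}}

\begin{document}
\title{Charged Higgs Observability Beyond the Pair Threshold Through Associated Production With $W^{\pm}$ at a Multi-TeV Muon Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The process $\mu^+\mu^-\ra H^\pm W^\mp$ with $H^\pm\ra tb$ is studied in the MSSM for charged Higgs masses above half the collider energy. At $\sqrt s=10$ TeV the final state consists of three boosted jets, and the $t\bar t$ background that limits this channel at 500 GeV is removed by kinematics. The signal, the irreducible $Wtb$ continuum and the leading reducible backgrounds are derived in closed form at leading order. A parton level analysis with parametrized tagging efficiencies and $10~\iab$ gives $S/\sqrt{S+B}=5.9$ to $12.8$ for $\tan\beta=50$ and $5.5\le m_{H^\pm}\le 9$ TeV. The $5\sigma$ region extends down to $\tan\beta=34$ at 7 TeV and $\tan\beta=18$ at 9 TeV. An upper bound is also derived for $tbH^\pm$ production, the channel usually considered above the pair threshold. At large $\tan\beta$ it is smaller than $H^\pm W^\mp$ production by a factor of at least 8 at 5.5 TeV and 500 at 7 TeV. Associated production with a $W$ therefore raises the charged Higgs discovery reach at large $\tan\beta$ from about $0.5\sqrt s$ to $0.9\sqrt s$, far beyond that of the LHC.
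\end{abstract}
\maketitle

\section{Introduction}
A single scalar doublet is enough to break the electroweak symmetry of the Standard Model (SM), but supersymmetry requires at least two. The Minimal Supersymmetric Standard Model (MSSM) thus contains a Two Higgs Doublet Model (2HDM) of Type II. Its spectrum includes the observed boson $h$, two further neutral bosons $H$ and $A$, and a charged pair $H^\pm$. When the additional states are heavy, $h$ has SM couplings and $H$, $A$, $H^\pm$ form an almost degenerate doublet \cite{decoupling}. Their phenomenology is then controlled by the mass $M\equiv m_{H^\pm}$ and by the ratio of vacuum expectation values, $\tan\beta$.

At large $\tan\beta$ the LHC has pushed the model into this regime. The ATLAS search for $H/A\ra\tau\tau$ excludes $\tan\beta>8$ at $m_A=1$ TeV and $\tan\beta>21$ at 1.5 TeV in the $M_h^{125}$ scenario \cite{atlas}. The high luminosity LHC is expected to reach about 2.5 TeV at $\tan\beta=50$ \cite{hllhc}. Heavier states require a new machine, such as a 100 TeV proton collider \cite{hajer} or a multi-TeV muon collider \cite{towards}. This paper examines how much of the kinematic range of a muon collider can be used to discover the charged state.

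\section{Charged Higgs at Future Lepton Colliders}
Pair production is the main source of charged Higgs bosons at a lepton collider, and it stops at $M=\sqrt s/2$. Han, Li, Su, Su and Wu \cite{han} found that a multi-TeV muon collider covers masses essentially up to this threshold. For heavier charged states they considered $\mu^+\mu^-\ra tbH^\pm$, which is also the channel quoted in recent reviews \cite{towards,anatomy}.

Akeroyd, Arhrib and Dove \cite{aad} calculated $\mu^+\mu^-\ra H^\pm W^\mp$, which proceeds through the muon Yukawa coupling and stays open up to $M=\sqrt s-m_W$. Hashemi \cite{hashemi} simulated it at $\sqrt s=500$ GeV in the hadronic $tbW$ final state. For $\tan\beta=50$ and $200<M<400$ GeV, that study found about $1\sigma$ with $50~\mathrm{fb}^{-1}$ and $5\sigma$ with $1~\iab$, the limitation being the $t\bar t$ background. It concluded that the channel offers no gain over the LHC. Larger rates are possible in non-supersymmetric 2HDMs \cite{hashemi2}.

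More recently, Ait Ouazghour {\it et al.} \cite{ouaz1,ouaz2} performed detector level analyses of $H^\pm W^\mp$ and related channels at 3 TeV. They noted the kinematic advantage of single production, but their scans stop at $M=1$ TeV, below the pair threshold. A model with an additional triplet has been studied at the same energy \cite{seesaw}. We know of no MSSM signal and background analysis of this channel for $M>\sqrt s/2$ at a multi-TeV collider. Such an analysis is given here, along with a comparison to $tbH^\pm$.

\section{A Multi-TeV Muon Collider and Its Potential for Heavy Resonances}
The reference machine has $\sqrt s=10$ TeV and collects $L=10~\iab$ per experiment. A first stage at 3 TeV with $1~\iab$ is also under consideration. Shielding restricts the detector to polar angles between $10^\circ$ and $170^\circ$ \cite{towards}. The beams are taken to be unpolarized.

A resonance below $\sqrt s$ can be produced when a beam particle radiates the excess energy. Chakrabarty, Han, Liu and Mukhopadhyaya \cite{rr} applied this radiative return to the neutral Higgs bosons, using a photon. Radiation of a $W$ turns the muon into a neutrino and gives access to charged final states \cite{chen,capdevilla}. This has been used for spin one resonances \cite{liu,bigaran}. At high energy, $H^\pm W^\mp$ production is the scalar version of the same mechanism. The radiated $W$ is detected in the present analysis, so fixed order matrix elements are used instead of a neutrino distribution function.

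\section{Signal and Background Processes and Calculation Tools}
The signal is
\be
\mu^-(p_1)\,\mu^+(p_2)\ra W^-(k)\,H^+\ra W^-(k)\,t(p_3)\,\bar b(p_4)
\ee
together with its charge conjugate. The $W$ decays hadronically and forms one jet. The decoupling limit is assumed, with $m_H=m_A=M$. The MSSM mass splittings give relative corrections of order $m_W^2/(s-M^2)<10^{-3}$. Decays to superpartners are taken to be closed and supersymmetric corrections to the Yukawa couplings are omitted, so the results also hold in the aligned, degenerate Type II 2HDM.

The heavy doublet has couplings $y_f=\sqrt2\,m_f\tan\beta/v$ for $f=\mu,\tau,b$. We use $v=246.2$ GeV, $m_W=80.4$ GeV, $m_\mu=105.66$ MeV, $m_\tau=1.78$ GeV and a running mass $m_b=2.2$ GeV. At large $\tan\beta$,
\be
\frac{\Gamma}{M}=\frac{3y_b^2+y_\tau^2}{16\pi}=0.029\Big(\frac{\tan\beta}{50}\Big)^2,\qquad
\mathrm{BR}(H^\pm\ra tb)=\frac{3y_b^2}{3y_b^2+y_\tau^2}\simeq0.8 .
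\ee
The SM couplings are $g^2=0.426$, $g'^2=0.127$, $s_W^2=0.23$, $\alpha_s=0.09$ and $y_t=1$.

The irreducible background is the SM $Wtb$ continuum. It needs opposite beam helicities while the signal needs equal ones, so the two do not interfere. The reducible backgrounds included are $t\bar t$ or $b\bar b$ with a $Z$ or a gluon, and $t\bar th$.

No events are simulated. The backgrounds are calculated at tree level with SM masses neglected, which the cuts of Sec.~\ref{sel} justify. In this limit the annihilation of a muon of chirality $\ell$ into a chiral quark $q$ is described by
\be
C(\ell,q)=g^2T^3_\ell T^3_q+g'^2Y_\ell Y_q .
\ee
For $q=(t_L,t_R,b_L,b_R)$,
\begin{align}
C(\mu_L,q)&=(-0.1171,\,-0.0423,\,0.0959,\,0.0212),\nonumber\\
C(\mu_R,q)&=(-0.0212,\,-0.0847,\,-0.0212,\,0.0423).\label{Cs}
\end{align}

Two known results are used. The first is the equivalence theorem \cite{et}, by which a longitudinal $W$ or $Z$ may be replaced by its Goldstone boson at high energy. The second is the exact factorization of single gauge boson emission from a massless four fermion process \cite{berends,mp}. Let $z=(p_3+p_4)^2/s$. For equal muon and quark chiralities, the sum over the two boson helicities is, per quark colour,
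\be
\sum|\mathcal M|^2=2\,\frac{(2p_1\!\cdot p_4)^2+(2p_2\!\cdot p_3)^2}{z s^2}\,(-J^2),\qquad
J^\mu=\sum_{i=1}^4\kappa_i\frac{p_i^\mu}{p_i\cdot k}.
\label{fact}
\ee
For opposite chiralities, $p_3\leftrightarrow p_4$ in the prefactor. Here $\kappa_i$ is the coupling factor of the diagram with emission from leg $i$, with signs such that charge conservation reads $\sum_i\kappa_i=0$.

Equation (\ref{fact}) is usually quoted for photons and gluons, but it holds for any gauge group. The commutation relations fix the coupling factor of the triple gauge diagram in terms of $\kappa_1+\kappa_2$. Each helicity amplitude is therefore a group independent linear function on the space $\sum_i\kappa_i=0$. This space is spanned by the dipoles $\kappa_i=-\kappa_j$ that define the colour ordered QCD amplitudes. Each of those amplitudes is one common factor times the eikonal current of its dipole \cite{mp}, and linearity gives Eq.~(\ref{fact}).

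\section{Signal and Background Cross Sections}
\subsection{The signal}
Let $q$ be the $H^+$ momentum, $r=p_1-k$, $t=r^2$, $u=(p_2-k)^2$, $\Delta=s-M^2$ and $w=m_W^2$. Neutrino exchange and $H/A$ exchange give
\be
\mathcal M=\frac{g y_\mu}{\sqrt2}\,\epsilon^*_\nu\;\bar v(p_2)\left[\frac{\slashed r\gamma^\nu}{t}+\frac{(2q+k)^\nu}{\Delta}\right]P_L\,u(p_1).
\ee
On contraction with $k_\nu$ the two terms in the bracket give $-1$ and $+1$. The polarization sum may therefore be replaced by $-g_{\nu\nu'}$. With $2p_1\cdot r=t-w$ and $2p_2\cdot r=M^2-t$, the spin averaged square is $g^2y_\mu^2\mathcal T/8$, where
\begin{align}
\mathcal T&=\frac{2(tu-M^2w)}{t^2}-\frac{2s(2M^2-t)}{t\Delta}-\frac{s(2s+2M^2-w)}{\Delta^2}\nonumber\\
&=-\frac2t\left[\frac{s^2+M^4}{\Delta}-w\right]-\frac{2(s^2+M^4)-sw}{\Delta^2}-\frac{2M^2w}{t^2}.
\end{align}
The first line lists the $t$-channel, interference and $s$-channel terms. The result agrees with the decoupling limit of the known matrix element \cite{aad}, as given in Eq.~(17) of Ref.~\cite{ouaz1}.

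Let $c$ be the cosine of the angle between the $W$ and the $\mu^-$ beam. The range $|c|<c_0$ corresponds to $\tau_-<-t<\tau_+$, with
\be
2\tau_\pm=\Delta-w\pm c_0\sqrt{(\Delta-w)^2-4M^2w}.
\ee
Integrating $d\sigma/dt=g^2y_\mu^2\mathcal T/(128\pi s^2)$ and adding both charges,
\begin{align}
\sigma(c_0)=\frac{g^2y_\mu^2}{64\pi s^2}\bigg\{&2\left[\frac{s^2+M^4}{\Delta}-w\right]\ln\frac{\tau_+}{\tau_-}\nonumber\\
&-(\tau_+-\tau_-)\left[\frac{2(s^2+M^4)-sw}{\Delta^2}+\frac{2M^2w}{\tau_+\tau_-}\right]\bigg\}.
\label{sig}
\end{align}
For $\sqrt s=500$ GeV, $M=200$ GeV and $\tan\beta=50$ this gives $\sigma(1)=24.9$ fb, matching the 25 fb of Ref.~\cite{hashemi}. For $w\ra0$ at fixed $c_0<1$, and with $z=M^2/s$, it becomes
\be
\sigma(c_0)=\frac{g^2y_\mu^2}{32\pi s}\,\frac{1+z^2}{1-z}\left[\ln\frac{1+c_0}{1-c_0}-c_0\right].
\label{sighe}
\ee
The rate thus grows with the charged Higgs mass. Total cross sections are listed in Table~\ref{tot}.

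\subsection{Backgrounds with a transverse gauge boson}
Let $x$ be the cosine of the angle between $p_3$ and $k$ in the quark pair rest frame, so that
\be
2p_{3,4}\cdot k=\tfrac12 s(1-z)(1\mp x).\label{xdef}
\ee
The null vectors $\hat k=k/(1-z)$ and $n=p_1+p_2-\hat k$ satisfy $2n\cdot\hat k=s$. In terms of them,
\begin{align}
2p_1&=(1-c)\,n+(1+c)\,\hat k+\sqrt{s(1-c^2)}\;e,\nonumber\\
2p_3&=(1-x)\,n+z(1+x)\,\hat k+\sqrt{zs(1-x^2)}\;e',
\end{align}
where $e,e'$ are transverse unit vectors with relative azimuth $\phi$. The momenta $p_2$ and $p_4$ follow by reversing the signs of $(c,e)$ and $(x,e')$. Hence
\be
2p_1\cdot p_4=\frac s4\Big[(1+c)(1+x)+z(1-c)(1-x)+2\sqrt{z(1-c^2)(1-x^2)}\cos\phi\Big],
\ee
and $2p_2\cdot p_3$ is the same with $(c,x)\ra(-c,-x)$.

Since $J\cdot k=0$, only the transverse part of $J$ contributes to $J^2$. Define
\be
\rho_I=\tfrac12(\kappa_1-\kappa_2),\qquad \rho_F=\tfrac12(\kappa_3-\kappa_4),\qquad \rho_V=\tfrac12(\kappa_1+\kappa_2),
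\ee
together with $f_I=\rho_I+\rho_Vc$ and $f_F=\rho_F-\rho_Vx$. Then
\be
-J^2=\frac{16}{s(1-z)^2}\left[\frac{f_I^2}{1-c^2}+\frac{zf_F^2}{1-x^2}+\frac{2\sqrt z\,f_If_F\cos\phi}{\sqrt{(1-c^2)(1-x^2)}}\right].
\label{J2}
\ee
The average of Eq.~(\ref{fact}) over $\phi$ is $8G/[sz(1-z)^2]$, with
\begin{align}
G={}&\frac12\Big\{(1+z^2)\big[(1+c^2)(1+x^2)+4cx\big]+4z(1-c^2)(1-x^2)\Big\}\nonumber\\
&\times\left[\frac{f_I^2}{1-c^2}+\frac{zf_F^2}{1-x^2}\right]+2z(1+z)(1+cx)f_If_F .
\label{G}
\end{align}
The phase space element is $s(1-z)\,dz\,dc\,dx/(512\pi^3)$, and flux, spin average and colour give $3/(8s)$. For $|c|<c_0$ and $|x|<x_0$, therefore,
\be
\frac{d\sigma}{dz}=\frac{\sigma_0}{z(1-z)}\sum\langle G\rangle,\qquad
\langle G\rangle=\frac14\int_{-c_0}^{c_0}\!dc\int_{-x_0}^{x_0}\!dx\,G,\qquad
\sigma_0=\frac{3}{128\pi^3s}.
\label{dsdz}
\ee
The sum runs over chiralities, flavours and charges. At 10 TeV, $\sigma_0=2943$ ab.

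The integrals are elementary. Put
\begin{gather}
l_c=\mathrm{artanh}\,c_0,\qquad a_c=c_0^3/3,\qquad P_c=c_0+a_c,\qquad R_c=c_0-a_c,\nonumber\\
U_c=2l_c-c_0,\qquad X_c=2l_c-2c_0-a_c,
\end{gather}
and likewise for $x_0$. Terms odd in $c$ or $x$ drop out, leaving
\be
\langle G\rangle=\rho_I^2K_I+\rho_F^2K_F+\rho_V^2K_V\pm\rho_I\rho_FK_{IF},
\label{Gav}
\ee
with the upper sign for equal chiralities and
\begin{align}
K_I&=\tfrac12(1+z^2)U_cP_x+2zc_0R_x,\nonumber\\
K_F&=\tfrac12z(1+z^2)U_xP_c+2z^2x_0R_c,\nonumber\\
K_V&=\tfrac12(1+z^2)(X_cP_x+zX_xP_c)+2z(a_cR_x+za_xR_c)-2z(1+z)a_ca_x,\nonumber\\
K_{IF}&=2z(1+z)c_0x_0 .\label{K}
\end{align}

The coupling factors $(\kappa_1,\dots,\kappa_4)$ are
\begin{align}
W^-t\bar b:&\quad \frac{g}{\sqrt2}\Big(-\frac{g^2}{2}\delta_{\ell,\mu_L},\;0,\;C(\ell,b_L),\;-C(\ell,t_L)\Big),\nonumber\\
Zq\bar q:&\quad \sqrt{g^2+g'^2}\;C(\ell,q)\,(-\zeta_\ell,\;\zeta_\ell,\;\zeta_q,\;-\zeta_q),\qquad \zeta=T^3-Qs_W^2,\nonumber\\
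gq\bar q:&\quad \sqrt{16\pi\alpha_s/3}\;C(\ell,q)\,(0,\;0,\;1,\;-1).
\end{align}
The nonzero entries in the first line describe $\mu^-\ra\nu W^-$, $b\ra tW^-$ and $\bar t\ra\bar bW^-$, and they sum to zero as required. The rate for $W^+\bar tb$ is the same by CP. The resulting sums are given in Table~\ref{coup}.

The normalization can be checked with the gluon. For $c_0=1$, Eqs.~(\ref{G}) and (\ref{dsdz}), divided by the Born cross section $C^2/(16\pi s)$, give the standard three jet distribution $(2\alpha_s/3\pi)(x_3^2+x_4^2)/[(1-x_3)(1-x_4)]$ in the energy fractions $x_{3,4}=[1+z\mp(1-z)x]/2$.

\begin{table}
\begin{tabular}{|l|c|c|c|c|}
\hline
Process & $\sum\rho_I^2$ & $\sum\rho_F^2$ & $\sum\rho_V^2$ & $\sum\pm\rho_I\rho_F$\\ \hline
$W_T\,tb$ & 4.83 & 0.239 & 4.83 & 0.480\\
$Z_T\,(t\bar t+b\bar b)$ & 1.30 & 2.02 & 0 & 0.28\\
$g\,(t\bar t+b\bar b)$ & 0 & 52.8 & 0 & 0\\ \hline
$W_L\,tb$ & -- & 7.04 & 11.57 & --\\
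$(Z_L+h)\,t\bar t$ & -- & 18.31 & 4.81 & --\\ \hline
\end{tabular}
\caption{Coupling sums in units of $10^{-3}$. The first three rows enter Eq.~(\ref{Gav}) and the last two enter Eq.~(\ref{GS}).\label{coup}}
\end{table}

\subsection{Backgrounds with a longitudinal gauge boson or a Higgs boson}
Consider a complex scalar of mass $m_S$ and momentum $k$, with Yukawa coupling $y$ to the chiral quark fields of legs 3 and 4. Let $C_3$ and $C_4$ be their coefficients in Eq.~(\ref{Cs}), and let $j$ be the muon current. The three diagrams give
\be
\mathcal M=\frac ys\,\bar u(p_3)\left[C_4\frac{(\slashed p_3+\slashed k)\slashed j}{(p_3+k)^2}-C_3\frac{\slashed j(\slashed p_4+\slashed k)}{(p_4+k)^2}+\frac{2(C_4-C_3)\,j\cdot k}{(p_3+p_4)^2-m_S^2}\right]v(p_4).
\label{scal}
\ee
Set $m_S=0$ and $j^\mu=\langle1|\gamma^\mu|2]$. The Fierz identity, followed by momentum conservation, gives up to a phase
\begin{align}
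\mathcal M&=\frac{2y[2k]}{s}\left(C_3\frac{\langle13\rangle}{[4k]}+C_4\frac{\langle14\rangle}{[3k]}-(C_4-C_3)\frac{\langle1k\rangle}{[43]}\right)\nonumber\\
&=\frac{2y\langle12\rangle[2k]}{s\,[43]}\left(C_4\frac{[23]}{[3k]}-C_3\frac{[24]}{[4k]}\right).
\end{align}
By the Schouten identity its square is $y^2(2p_2\cdot k)^2(-J^2)/(zs^2)$, where $J$ has $\kappa=(0,\,C_3-C_4,\,C_4,\,-C_3)$. The other helicity assignment exchanges $p_1$ and $p_2$, which has no effect on a symmetric range of $c$. Now $\rho_F=(C_3+C_4)/2$ and $\rho_V=-\rho_I=(C_3-C_4)/2$, and Eq.~(\ref{J2}) yields
\begin{align}
G&=\tfrac12y^2(1-z)^2\left[\rho_V^2(1-c^2)+\frac{z(1+c)^2f_F^2}{1-x^2}\right],\nonumber\\
\langle G\rangle&=\tfrac12y^2(1-z)^2\Big\{\rho_V^2R_c+zP_c\big[\rho_F^2\,l_x+\rho_V^2(l_x-x_0)\big]\Big\}.
\label{GS}
\end{align}
For $W_L$ the quark fields are $(t_R,b_L)$. The bosons $h$ and $Z_L$ combine into one complex scalar, with quark fields $(t_R,t_L)$. In both cases $y=y_t$, and the conjugate scalar doubles the rate. This factor is included in Table~\ref{coup}.

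\subsection{An upper bound on $tbH^\pm$ production}
Equation (\ref{scal}) also describes $\mu^+\mu^-\ra\gamma^*/Z^*\ra t\bar bH^-$ with massless quarks. At large $\tan\beta$ one has $m_S=M$, $y=y_b$ and quark fields $(t_L,b_R)$. In this subsection $z=M^2/s>1/4$.

In the centre of mass frame, $j=\sqrt s\,(0,1,\pm i,0)$ up to a phase. As $2\times2$ matrices, $\slashed j$ has operator norm $2\sqrt s$ and $\slashed p_{3,4}+\slashed k$ have norm $\sqrt s$. The product of the spinor norms is $2\sqrt{E_3E_4}\le\sqrt s-M$. Furthermore,
\be
(p_{3,4}+k)^2\ge M^2,\qquad 2|j\cdot k|\le s-M^2,\qquad M^2-(p_3+p_4)^2\ge s(2\sqrt z-1).
\ee
By Eq.~(\ref{Cs}), $C_3$ and $C_4$ have opposite signs, so $|C_3|+|C_4|=|C_4-C_3|$. This equals $(g^2+g'^2)/4$ for $\mu_L$ and $g'^2/2$ for $\mu_R$. The triangle inequality now gives
\be
|\mathcal M|\le\frac{y_b\,|C_4-C_3|}{\sqrt s}\,D(z),\qquad D(z)=(1-\sqrt z)\left[\frac2z+\frac{1-z}{2\sqrt z-1}\right].
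\ee
The phase space volume is $s[(1-z^2)/2+z\ln z]/(128\pi^3)$. For both charges together,
\be
\sigma(tbH^\pm)\le\frac{\sigma_0y_b^2}{4}\left[\frac{(g^2+g'^2)^2}{16}+\frac{g'^4}{4}\right]D(z)^2\left[\frac{1-z^2}{2}+z\ln z\right].
\label{bound}
\ee
Table~\ref{tot} compares the two channels. Both scale as $\tan^2\beta$, so their ratio is unchanged as long as $y_b$ dominates the $tbH^\pm$ vertex. At 7 TeV and $\tan\beta=50$, a sample of $10~\iab$ contains about 2900 $H^\pm W^\mp$ events and fewer than six $tbH^\pm$ events.

\begin{table}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$M$ [TeV] & 5.5 & 6 & 7 & 8 & 9\\ \hline
$\sigma(H^\pm W^\mp)$ [ab], Eq.~(\ref{sig}) & 206 & 226 & 288 & 414 & 730\\
$\sigma(tbH^\pm)$ [ab], Eq.~(\ref{bound}) & $<24$ & $<5.7$ & $<0.54$ & $<0.04$ & $<0.001$\\ \hline
\end{tabular}
\caption{Total cross sections at $\sqrt s=10$ TeV for $\tan\beta=50$.\label{tot}}
\end{table}

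\section{Event Selection and Analysis Strategy}\label{sel}
An event must contain a $W$ tagged jet, a top tagged jet and a $b$ tagged jet, which together carry the collision energy. Three cuts are applied.
\begin{enumerate}
\item The $W$ jet has $|c|<c_0=0.95$. The other two jets lie between $10^\circ$ and $170^\circ$.
\item The variable $x$, obtained from the $W$--jet invariant masses through Eq.~(\ref{xdef}), satisfies $|x|<x_0=0.8$.
\item The $W$ energy lies within $10\%$ of $\Delta/(2\sqrt s)$. Equivalently, the mass recoiling against the $W$ satisfies $|m_{tb}^2-M^2|<0.1\Delta$.
\end{enumerate}

For $M\le9$ TeV, cuts 2 and 3 force both $W$--jet masses above 1.3 TeV. A $W$ and a $b$ from the decay of one top quark cannot satisfy this, so resonant $t\bar t$ production is removed. The off-shell top contribution is part of the $Wtb$ continuum calculated above.

The same cuts control the massless approximation. They give $m_t^2/m^2_{Wq}<0.02$ and $m_W^2/p_{T,W}^2<0.1$, with the largest values at the edge of the acceptance for $M=9$ TeV. For the signal, where the exact result is available, Eqs.~(\ref{sig}) and (\ref{sighe}) differ by $2\%$ at that mass and by less at the others.

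The $H^\pm$ decays isotropically, so a fraction $x_0$ of the signal passes cut 2. Its velocity is $V=(1-z)/(1+z)$. Each daughter has the laboratory angular density $(1-V^2)/[4\pi(1-V\cos\psi)^2]$, where $\psi$ is measured from the $H^\pm$ direction. The sum of this density over two opposite directions is even and convex in $\cos\psi$, and hence is at most $(z+1/z)/(4\pi)$. Integrating over the $10^\circ$ cone and adding the losses of both daughters shows that the quark jet acceptance is at least
\be
\mathcal A=x_0-(1-\cos10^\circ)(z+1/z).
\ee
In the pole approximation, the fraction of the Breit--Wigner peak that passes cut 3 is
\be
\eta=\frac2\pi\arctan\frac{0.1\Delta}{M\Gamma}.
\ee
The selected signal cross section is taken to be $\sigma_S=\sigma(0.95)\times\mathrm{BR}\times\mathcal A\times\eta$.

The $10^\circ$ requirement is not imposed on the backgrounds, which overestimates them. For the chosen $c_0$ and $x_0$, Eq.~(\ref{K}) reads
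\begin{align}
K_I&=1.317(1+z^2)+1.196z, & K_F&=0.863z(1+z^2)+1.063z^2,\nonumber\\
K_V&=0.717+0.526z+0.846z^2+0.264z^3, & K_{IF}&=1.52z(1+z).
\end{align}
The window has width $0.2(1-z)$ in $z$. Evaluating Eq.~(\ref{dsdz}) at its centre, which is accurate to about $2\%$, gives
\be
\sigma_{\rm bkg}=\frac{0.2\,\sigma_0}{z}\sum\langle G\rangle,\qquad z=M^2/s .
\ee
For example, $W_Ttb$ at $M=7$ TeV has $\sum\langle G\rangle=0.0173$ and $\sigma_{\rm bkg}=20.8$ ab. All cross sections are collected in Table~\ref{yields}.

For flavour tagging we adopt the values of Glioti, Marzocca and Wulzer \cite{glioti}. A top jet is tagged as top with probability 0.6 and as $b$ with probability 0.3. A $b$ jet is tagged as $b$ with probability 0.8 and as top with probability 0.04. The probability of one top tag and one $b$ tag is then 0.49 for $tb$, 0.36 for $t\bar t$ and 0.064 for $b\bar b$. We conservatively use 0.36 for both neutral pairs. Lighter quark pairs pass with probability below 0.01 and are neglected.

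The remaining efficiencies are assumptions of this analysis. A hadronic $W$ is tagged with probability 0.8, which becomes 0.54 after the branching ratio of 0.68. The same 0.54 is assigned to $Z$ and $h$, so no separation between the bosons is required. A gluon passes the $W$ tag with probability 0.08, in line with the rates of 7--10\% found in Ref.~\cite{katz}. Finally, the signal is multiplied by 0.9 to allow for a $W$ energy resolution of $5\%$, for which cut 3 is a two standard deviation window. The event numbers are
\begin{align}
S&=L\times0.49\times0.54\times0.9\;\sigma_S,\nonumber\\
B&=L\,\big[\,0.49\times0.54\,\sigma_{Wtb}+0.36\,(0.54\,\sigma_{Z,h}+0.08\,\sigma_g)\big].
\label{SB}
\end{align}

\begin{table}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$M$ [TeV] & 5.5 & 6 & 7 & 8 & 9\\ \hline
$\sigma(0.95)$ [ab] & 64.5 & 72.7 & 100 & 161 & 352\\
$\mathcal A$ & 0.745 & 0.752 & 0.762 & 0.767 & 0.769\\
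$\eta$ & 0.920 & 0.897 & 0.827 & 0.697 & 0.433\\
$\sigma_S$ [ab] & 35.4 & 39.2 & 50.4 & 68.7 & 93.8\\ \hline
$W_T\,tb$ [ab] & 26.7 & 24.1 & 20.8 & 19.2 & 18.6\\
$W_L\,tb$ [ab] & 5.6 & 4.2 & 2.3 & 1.0 & 0.2\\
$Z_T\,(t\bar t+b\bar b)$ [ab] & 6.4 & 6.0 & 5.7 & 5.8 & 6.2\\
$(Z_L+h)\,t\bar t$ [ab] & 5.3 & 4.3 & 2.5 & 1.2 & 0.3\\
$g\,(t\bar t+b\bar b)$ [ab] & 39.3 & 42.2 & 49.5 & 59.0 & 71.2\\ \hline
$S$ & 84 & 93 & 120 & 164 & 223\\
$B$ & 120 & 107 & 91 & 84 & 83\\ \hline
\end{tabular}
\caption{Cross sections after the cuts and before tagging, and event numbers from Eq.~(\ref{SB}), for $\sqrt s=10$ TeV, $\tan\beta=50$ and $L=10~\iab$.\label{yields}}
\end{table}

As in Ref.~\cite{hashemi}, the significance is defined as $S/\sqrt{S+B}$, with statistical errors only. It reaches 5 at $S=12.5+5\sqrt{B+6.25}$. The signal is proportional to $\eta\tan^2\beta$, which increases with $\tan\beta$, so this condition defines a smallest observable $\tan\beta$ at each mass. Table~\ref{reach} gives the results.

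\begin{table}
\begin{tabular}{|l|ccccc|ccccc|}
\hline
 & \multicolumn{5}{c|}{$S/\sqrt{S+B}$ at $\tan\beta=50$} & \multicolumn{5}{c|}{Smallest $\tan\beta$ for $5\sigma$}\\
$M$ [TeV] & 5.5 & 6 & 7 & 8 & 9 & ~5.5~ & ~6~ & ~7~ & ~8~ & ~9~\\ \hline
Reference, Eq.~(\ref{SB}) & 5.9 & 6.6 & 8.3 & 10.4 & 12.8 & 45 & 41 & 34 & 27 & 18\\
Ideal tagging & 10.4 & 11.5 & 14.3 & 17.8 & 21.7 & 31 & 28 & 23 & 18 & 12\\
Background doubled & 4.7 & 5.3 & 6.9 & 9.0 & 11.3 & 52 & 48 & 40 & 31 & 21\\
Signal halved & 3.3 & 3.8 & 4.9 & 6.4 & 8.0 & 66 & 61 & 51 & 40 & 27\\ \hline
\end{tabular}
\caption{Discovery potential at 10 TeV with $10~\iab$. Ideal tagging keeps only the $Wtb$ background, the hadronic $W$ branching ratio and the resolution factor. The last two rows modify the reference case.\label{reach}}
\end{table}

\section{Discussion on the Signal Observability}
In the reference case the signal exceeds $5\sigma$ at $\tan\beta=50$ for all the masses considered. The luminosity needed falls from $7.2~\iab$ at 5.5 TeV to $1.5~\iab$ at 9 TeV. The ratio $S/B$ lies between 0.7 and 2.7, against about 0.08 at $M=300$ GeV in Ref.~\cite{hashemi}. Two effects favour the higher energy. The $W$ from a top decay is confined to the top jet, where it cannot imitate the recoiling $W$. The signal also gains the factor $1/(1-z)$ of Eq.~(\ref{sighe}), which at 500 GeV is offset by the $W$ mass.

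These masses are more than twice the reach of the high luminosity LHC, and pair production is closed. From 7 TeV upwards, Table~\ref{tot} shows that $tbH^\pm$ production at $\tan\beta\le50$ cannot give $S/\sqrt{S+B}=5$ even with full efficiency and no background. Photon radiative return \cite{rr} may reveal the neutral partners in part of this region. The present channel observes the charged state itself.

Event numbers depend on the machine mainly through $z$ and $L/s$, and $L/s$ is nearly the same at 3 TeV with $1~\iab$. Table~\ref{reach} can thus serve as an estimate for that stage, with masses multiplied by 0.3. Mass corrections are about eleven times larger there, so the estimate should not be used above $M\simeq2.4$ TeV.

The analysis has two main limitations. First, it is made at leading order and at parton level, whereas Refs.~\cite{hashemi,ouaz1} include simulated jets. Radiation will change both $S$ and $B$, and electroweak double logarithms can reduce exclusive rates at 10 TeV by as much as a half \cite{glioti}. The last row of Table~\ref{reach} applies such a loss to the signal alone. A discovery remains possible at 8 and 9 TeV. With the data of two experiments, that row becomes identical to the one above it.

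Second, some backgrounds have not been calculated. These are multiboson final states, which need two false flavour tags, and vector boson fusion, in which the outgoing leptons would have to carry almost no energy. The third row of Table~\ref{reach} shows the result if they were as large as all the calculated backgrounds together. The threshold in $\tan\beta$ then rises by about $17\%$. These two rows are sensitivity tests and not error bounds. The efficiencies in Eq.~(\ref{SB}) remain to be confirmed by a detector study.

\section{Conclusions}
Associated $H^\pm W^\mp$ production was analyzed in the MSSM above the pair threshold of a 10 TeV muon collider, using closed leading order expressions for the signal and its main backgrounds. At large $\tan\beta$ its rate is far above that of $tbH^\pm$ production. With $10~\iab$ and the stated efficiencies, a charged Higgs boson between 5.5 and 9 TeV is observable at $5\sigma$ for $\tan\beta=50$. The smallest observable $\tan\beta$ falls from 45 to 18 across this range. The channel that gave no gain over the LHC at 500 GeV thus extends the charged Higgs reach of a multi-TeV muon collider to $90\%$ of its energy.

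\end{document}
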